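\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}

\title{Uniform bounds on the quantum corrections to the actions of integrable spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical actions of an integrable system, evaluated at the exact quantum eigenvalues, differ from their semiclassical values by a correction $\delta$. Stepanov and M\"uller found, mostly by numerical means, that for two uniaxially coupled spins $\delta$ does not vanish uniformly in the classical limit. We bound $\delta$ for every state and every spin. For the easy-plane two-spin model we prove $|\delta|\le\hbar/2$, and this constant is sharp. The quantum number is exactly the integer part of the classical action in units of $\hbar$. On the five-dimensional integrability manifold of the six-parameter two-spin model, and for its analogues with any number of degrees of freedom, we prove $|\delta|\le C\hbar/(1+\rho)$. Here $\rho$ is an explicit barrier action, and $C$ depends on neither the spin, the couplings nor the state. The rate is optimal, and the semiclassical series has a uniform remainder bound at every order.
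\end{abstract}
\maketitle

\section{Introduction}

The joint eigenvalues of an integrable quantum system form a regular pattern, which the classical action integrals map onto a nearly perfect lattice. The displacement $\delta$ of a point from its lattice site is the quantum correction to semiclassical quantization. We set $\hbar=1$. Stepanov and M\"uller\cite{SM} studied $\delta$ for two spins of quantum number $\sigma$ with Hamiltonian
\begin{equation}\label{xxz}
\hat H=-\hat S_1^x\hat S_2^x-\hat S_1^y\hat S_2^y-\kappa\hat S_1^z\hat S_2^z .
\end{equation}
They obtained $\delta$ in closed form at $\kappa=1$ and numerically for $0<\kappa<1$. Their data indicate corrections of order $1/\sigma$ in most of the spectrum and of order one near a single point. The convergence to the classical actions is therefore non-uniform.

The rigorous theory of such corrections is mainly asymptotic and local. Bohr--Sommerfeld rules are known near regular tori,\cite{Charles} near focus-focus fibers,\cite{VN} and near hyperbolic levels in one degree of freedom.\cite{LF} They concern a fixed classical system in the limit $\hbar\to0$. The separated equation of the two-spin model has been studied for large degree in Refs.~\onlinecite{MFS,MFR}. The spectra and actions of the whole integrable family have been computed in Refs.~\onlinecite{SZ,NDD,DD}. Enclosures valid for all states exist for Bessel zeros,\cite{FLPS} which covers the circular billiard, the second example of Ref.~\onlinecite{SM}. A bounded counting error, uniform on compact parameter sets, was recently obtained for the Rabi model.\cite{BL} We know of no earlier bound for the two-spin model that holds for all states, spins and couplings.

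We prove two such bounds. Theorem 1 gives the sharp inequality $|\delta|\le\frac12$ for the model (\ref{xxz}), and with it an exact formula for the action operator. Theorem 2 gives the optimal decay of $\delta$ away from the singular tori, to all orders, for a family that contains the integrable two-spin models of Refs.~\onlinecite{MTWKM,SM98}. It remains valid when turning points and singular points merge. As an application, Theorem 3 determines the correction that survives in (\ref{xxz}) as $\sigma\to\infty$.

\section{Classical versus quantum actions}\label{sec2}

Let $N\ge3$, and let $L_{ij}=-i(X_i\partial_j-X_j\partial_i)$ act on the harmonic polynomials of degree $2\sigma\ge1$ in $X_1,\dots,X_N$. For fixed $e_1<\dots<e_N$ and arbitrary real $b_i$, the Hamiltonians
\begin{equation}\label{gaudin}
\hat H=\sum_{i<j}\frac{b_i-b_j}{e_i-e_j}L_{ij}^2
\end{equation}
commute. They have $N-2$ degrees of freedom, and $N=4$ describes two spins (Sec.~\ref{sec4A}). Each of them is a combination of the residues of
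\[
\hat q(z)=\frac14\sum_{i<j}\frac{L_{ij}^2}{(z-e_i)(z-e_j)} .
\]

We use the following known facts.\cite{HW,Volkmer,DD} There is a joint eigenbasis with one state for each choice of $\epsilon_i\in\{0,1\}$ and integers $k_i\ge0$ such that $\sum\epsilon_i+2\sum k_i=2\sigma$. To this state belongs a function $\psi=Q(z)\prod(z-e_i)^{\epsilon_i/2}$, where the polynomial $Q$ has $k_i$ simple zeros in $(e_i,e_{i+1})$ and no others. It solves
\begin{equation}\label{ode}
\psi''+\frac{P'}{2P}\psi'=q\psi,\qquad q=\frac RP,
\end{equation}
\[
P=\prod_{i=1}^N(z-e_i),\qquad R=s^2\prod_{i=1}^{N-2}(z-r_i).
\]
Here $q(z)$ is the eigenvalue of $\hat q(z)$, and $s^2=\sigma(\sigma+N/2-1)$. Classically the separated momenta obey $p^2=-q(z)$. The action of a separated coordinate is $(2/\pi)\int\sqrt{-q}\,dz$ over its allowed interval.\cite{NDD}

To include (\ref{xxz}), we allow $P$ to have double roots, but no triple ones. From now on we assume only that (\ref{ode}) has a solution
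\begin{equation}\label{prod}
\psi=\prod_k(z-z_k)^{a_k},\qquad \sum_ka_k=\sigma\ge\tfrac12,
\end{equation}
with distinct real $z_k$. The exponent $a_k$ is $1$ if $P(z_k)\ne0$, is $\frac12$ at a simple root of $P$, and is positive at a double root. Let $\alpha$ be the measure with mass $a_k$ at $z_k$, and put
\[
f(z)=\frac{\psi'}\psi=\int\frac{d\alpha(t)}{z-t}.
\]

\medskip\noindent{\bf Lemma 1.} {\it The roots $r_1\le\dots\le r_{N-2}$ are real and satisfy $e_i\le r_i\le e_{i+2}$. Away from the roots, the function
\[
\varphi(x)=\#\{i:e_i>x\}-\#\{i:r_i>x\}
\]
takes only the values $0,1,2$. The branch $g=\sqrt q\sim s/z$ has the form $g(z)=\int d\nu(t)/(z-t)$ with a positive measure $\nu$ of mass $s$. Off the real axis, $\re(g/f)>0$.}

\smallskip\noindent{\it Proof.} Equation (\ref{ode}) reads
\begin{equation}\label{fh}
q=fh,\qquad h=f+\frac{f'}f+\frac{P'}{2P}.
\end{equation}
The zeros of $f$ are real and simple. Hence $h$ has only simple real poles, and it vanishes at infinity. Its residue at $z_k$ is $a_k-1$ plus half the multiplicity of $z_k$ in $P$, which is nonnegative. All its other residues are positive. Thus $\arg f$ and $\arg h$ lie in $(-\pi,0)$ when $\im z>0$.

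It follows that $q$ has no nonreal zeros and that $-2\pi<\arg q<0$ in the upper half-plane. The boundary value of $\arg q$ is $-\pi\varphi(x)$, so $0\le\varphi\le2$. This is equivalent to the stated interlacing. Finally, $\arg g$ is the mean of $\arg f$ and $\arg h$. Hence $|\arg(g/f)|<\pi/2$ and $\im g<0$, and the Herglotz representation gives $\nu$. $\square$

\medskip
The measure $\nu$ has density $\sqrt{-q}/\pi$ where $q<0$, that is, where $\varphi=1$. It also has an atom at each double pole of $q$. Thus $2\nu$ is the distribution of classical action along the real axis.

For $1\le j\le N-2$, call the interval between $e_{j+1}$ and $r_j$ the $j$th {\it gap}. By Lemma 1, its interior contains no root of $P$ or $R$, and $q>0$ there. Let $x_j$ be its midpoint and $\ell_j$ its half-length. Define
\begin{align}
J_j^C&=2\nu\bigl((x_j,\infty)\bigr),\label{JC}\\
J_j^Q&=2\alpha\bigl((x_j,\infty)\bigr)+\tfrac12\#\{i:r_i>x_j\},\label{JQ}\\
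\delta_j&=J_j^C-J_j^Q .\nonumber
\end{align}
Here $J_j^C$ is the sum of the classical actions to the right of the gap, evaluated at the exact eigenvalues. The number $J_j^Q$ is an integer node count plus the Maslov shift. For example, for $N=4$ and distinct $e_i$,
\[
J_2^Q=\begin{cases}2k_3+\epsilon_4+\frac12,& r_2>e_3,\\ 2k_3+\epsilon_4+\epsilon_3,& r_2<e_3.\end{cases}
\]
The $\delta_j$ are the quantum corrections to be bounded.

\section{Uniaxial two-spin model}\label{sec3}

\subsection{Separated equation}

The model (\ref{xxz}) conserves $\hat M_z=\frac12(\hat S_1^z+\hat S_2^z)$. Fix an eigenvalue $M_z$ and let $\mu=|M_z|$, $s^2=\sigma(\sigma+1)$. In the basis of eigenvectors of $\frac12(\hat S_1^z-\hat S_2^z)$, with eigenvalues $p$, $|p|\le\sigma-\mu$, the Hamiltonian is tridiagonal. Its diagonal entries are $\kappa(p^2-\mu^2)$. The product of the two entries linking $p$ and $p+1$ is
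\[
\tfrac14(\sigma-\mu-p)(\sigma+\mu+p+1)(\sigma+\mu-p)(\sigma-\mu+p+1)>0 .
\]
The operator on the left of Ince's equation,
\begin{multline}\label{ince}
(\cos\theta-\kappa)T''-(2\mu+1)\sin\theta\,T'\\
+\bigl[(s^2-\mu^2-\mu)\cos\theta-\kappa\mu^2\bigr]T=ET,
\end{multline}
preserves the span of the $e^{ip\theta}$, and it has the same diagonal entries and the same products there. It therefore has the same eigenvalues $E$, all simple. Each eigenfunction is even or odd and has exact degree $\sigma-\mu$:
\[
T=\cos^{\epsilon}(\theta/2)\sin^{\epsilon'}(\theta/2)\,Q(\cos\theta),\qquad \epsilon,\epsilon'\in\{0,1\}.
\]

Let $\kappa\neq\pm1$ and $z=\cos\theta$. Substitution shows that $\psi=(z-\kappa)^\mu T$ solves (\ref{ode}) with
\begin{equation}\label{PR}
\begin{split}
P&=(z^2-1)(z-\kappa)^2,\\
R&=(s^2z-E)(z-\kappa)-\mu^2(1-\kappa^2).
\end{split}
\end{equation}
The local exponents show that $Q$ does not vanish at $\pm1$ or $\kappa$. Its zeros are therefore simple, and they obey Stieltjes' equations
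\[
\sum_{l\ne k}\frac2{z_k-z_l}+\frac{\epsilon+\frac12}{z_k+1}+\frac{\epsilon'+\frac12}{z_k-1}+\frac{2\mu+1}{z_k-\kappa}=0 .
\]
Applied to an extreme zero, these force all zeros into the convex hull of $\pm1$ and $\kappa$. So $\psi$ has the form (\ref{prod}).

\subsection{Actions and quantum numbers}

For the rest of this section let $|\kappa|<1$. Lemma 1 gives $-1\le r_1\le\kappa\le r_2\le1$. The classical actions are $2\mu$,
\begin{equation}\label{I}
I(E,\mu)=\frac2\pi\int_{r_2}^1\frac{\sqrt R\,dz}{|z-\kappa|\sqrt{1-z^2}},
\end{equation}
and the same integral $I_-$ over $(-1,r_1)$.

Put $\theta_0=\arccos\kappa$. Let $n$ be the number of zeros of $T$ in $|\theta|<\theta_0$, and let $n_-$ be the number of its other zeros modulo $2\pi$. Since $\nu$ has total mass $s$ and an atom $\mu$ at $\kappa$,
\begin{equation}\label{sum}
I+I_-=2s-2\mu,\qquad n+n_-=2\sigma-2\mu .
\end{equation}
On $|\theta|<\theta_0$, Eq.~(\ref{ince}) is a Sturm--Liouville equation with the positive weight $(\cos\theta-\kappa)^{2\mu}$. By Sturm's comparison theorem, $n$ increases strictly as $E$ decreases through the $2\sigma-2\mu+1$ levels. Hence $n=0,1,\dots,2\sigma-2\mu$ numbers the levels from the top. The quantum correction is
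\[
\delta=I-n-\tfrac12 .
\]
It equals $\delta_j$ for each gap of positive length.

\subsection{Sharp bound on the quantum correction}

\noindent{\bf Theorem 1.} {\it For every $\sigma$, every $|\kappa|<1$ and every eigenstate of (\ref{xxz}) with definite $M_z$,
\begin{equation}\label{sharp}
n\le I(E,\mu)\le n+2(s-\sigma)<n+1 .
\end{equation}
For each $\sigma$, neither of the first two inequalities can be improved uniformly in $\kappa$. In particular $|\delta|\le\frac12$, and the action operator with eigenvalues $n+\frac12$ is}
\begin{equation}\label{floor}
\hat J=\bigl\lfloor I(\hat H,|\hat M_z|)\bigr\rfloor+\tfrac12 .
\end{equation}

\noindent{\it Proof.} We show that $I\ge n$ by comparing the derivative of $\psi$ with a sine wave, a device taken from Makai\cite{Makai} and from Payne and Weinberger.\cite{PW}

On $|\theta|<\theta_0$ introduce $u$ by $du=d\theta/(z-\kappa)$, so that $u$ ranges over the real line. The real function $\psi$ satisfies $\psi_{uu}+R\psi=0$, and $\psi_u$ tends to zero at both ends.

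The interval $[-\theta_0,\theta_0]$ consists of $n+1$ nodal intervals. On each of them choose a point where $|\psi|$ is largest. At these points $\psi_u=0$. None of them adjoins an interval on which $R<0$, because there $|\psi|$ is strictly convex in $u$ and would increase away from a point of zero slope. So each chosen point either has $R>0$ or is an endpoint $\pm\theta_0$. The second case requires $\mu=0$ and $r_2=\kappa$.

On the interval where $R>0$, use the variable $\xi=\int\sqrt R\,du$. This interval has $\xi$-length $\pi I$. The function $v=R^{-1/4}\psi_u$ satisfies
\[
v_{\xi\xi}+v=Vv,\qquad V=\frac{7R_u^2-4RR_{uu}}{16R^3}.
\]
It vanishes at all $n+1$ chosen points. In the endpoint case this follows from $\psi_u=O(z-\kappa)$ and $R\ge s^2(z-\kappa)^2$.

We claim that $V\ge0$. Put $\beta_i=1/(z-r_i)>0$. Since $z_u^2=-P$,
\[
\frac{16RV}{|P|}=7(\beta_1+\beta_2)^2-8\beta_1\beta_2-2(\beta_1+\beta_2)\frac{P'}P .
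\]
From $r_1\ge-1$ and $r_2\ge\kappa$ we get
\[
\frac{P'}P=\frac1{z+1}+\frac2{z-\kappa}-\frac1{1-z}\le\beta_1+2\beta_2 .
\]
Hence $16RV/|P|\ge5\beta_1^2+3\beta_2^2$ for $z<1$, and the claim follows by continuity.

Suppose that two chosen points were less than $\pi$ apart in $\xi$. Take a nodal interval of $v$ between them, center it at $\xi=0$, and let $v>0$ inside it. Then
\[
\bigl(\cos^2\!\xi\,(v/\cos\xi)_\xi\bigr)_\xi=Vv\cos\xi\ge0 .
\]
By the maximum principle, $v/\cos\xi$ cannot be positive inside and zero at both ends. This contradiction proves $\pi I\ge\pi n$.

The symmetry $(z,\kappa,E)\to(-z,-\kappa,-E)$ gives $I_-\ge n_-$. With (\ref{sum}) this is the upper bound in (\ref{sharp}). The last inequality is $s<\sigma+\frac12$.

For sharpness take $\mu=n=0$ and let $\kappa\to1$. Then $E\to s^2$, so $r_1=\min(\kappa,E/s^2)\to1$. Equation (\ref{I}) gives $I\le2s\sqrt{1-r_1}\to0$. At the same time $I_--n_-\to2(s-\sigma)$. By the symmetry, the upper bound is approached as $\kappa\to-1$. $\square$

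\medskip
Since $I$ decreases with $E$, the $n$th level lies between the classical energies with actions $n$ and $n+2(s-\sigma)$. These enclosures are disjoint, even for the levels next to the singular point.

The action $I$ is also the area of the region $H>E$ in the reduced phase space at fixed $M_z$, divided by $2\pi$. Indeed, both quantities scale linearly with the spin length, and both give the leading term of the number of levels above $E$. For $I$ this follows from Theorem 1, and for the area from Szeg\H o's limit theorem.\cite{KMS}

At $\kappa=1$, with total spin $l$, this area gives $I=\sqrt{l(l+1)}-2\mu$, while $n=l-2\mu$. The distance plotted in Ref.~\onlinecite{SM} is then $\sqrt2|\delta|$. Theorem 1 shows that the singlet value $|\delta|=\frac12$ found there is not exceeded at any easy-plane anisotropy.

\section{General integrable couplings}\label{sec4}

\subsection{Integrability manifold}\label{sec4A}

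The six-parameter two-spin model\cite{MTWKM,SM98}
\[
\hat H=\sum_{a=1}^3\Bigl\{-G_a\hat S_1^a\hat S_2^a+\tfrac12A_a\bigl[(\hat S_1^a)^2+(\hat S_2^a)^2\bigr]\Bigr\}
\]
is integrable on the manifold
\begin{equation}\label{cubic}
\sum_{abc\ \rm cyclic}(A_a^2-G_a^2)(A_b-A_c)=0 .
\end{equation}
The two spins are realized on harmonic polynomials with $N=4$. Up to signs, $\hat S_1^a+\hat S_2^a=L_{bc}$ and $\hat S_1^a-\hat S_2^a=L_{a4}$. Then $\hat H=\sum_{i<j} c_{ij}L_{ij}^2$ with $c_{bc}=(A_a-G_a)/4$ and $c_{a4}=(A_a+G_a)/4$.

With $e_4=b_4=0$, the conditions $c_{ij}(e_i-e_j)=b_i-b_j$ reduce to the three equations
\[
(c_{ab}-c_{a4})e_a=(c_{ab}-c_{b4})e_b .
\]
Their determinant is a constant multiple of the cubic in (\ref{cubic}), which is Manakov's condition.\cite{Manakov,SZ} On the manifold there is thus a nonzero real solution.

If the $e_i$ are distinct, $\hat H$ has the form (\ref{gaudin}). Otherwise, after relabeling, either $c_{13}=c_{23}$ and $c_{14}=c_{24}$, or $c_{14}=c_{24}=c_{34}$. In the first case $\hat H$ is uniaxial and shares an eigenbasis with (\ref{xxz}) for some $\kappa$. In the second it is an asymmetric top in the total spin, which is the case $N=3$. Section~\ref{sec2} therefore covers the whole manifold, apart from the elementary cases $\kappa=\pm1,\infty$ and the symmetric top.

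\subsection{Uniform bound on the quantum corrections}

Define the barrier action of the $j$th gap by
\[
\rho_j=\ell_j\sqrt{q(x_j)},
\]
with $\rho_j=0$ if $\ell_j=0$. It vanishes only when the turning point $r_j$ meets $e_{j+1}$. For a fixed classical torus it is proportional to $s$. Put $B=R'/2R$, and define functions $\tau_k$ by
\[
4g\tau_1=B,\qquad 4g\tau_{k+1}=-2\tau_k'-B\sum_{i=1}^{k-1}\tau_i\tau_{k-i}.
\]
For $\ell_j>0$ let
\[
\delta_j^{(k)}=-\frac1\pi\im\int^{x_j}B\tau_k\,dz .
\]
An integral with no lower limit starts on $(e_N,\infty)$ and runs through the upper half-plane. Each $\delta_j^{(k)}$ is $s^{-k}$ times a function of the $e_i$ and $r_i$ alone. These are contour integrals of the type introduced by Dunham.\cite{Dunham} One has $\delta_j^{(2)}=0$, because $B\tau_2=-(\tau_1^2)'$.

\medskip\noindent{\bf Theorem 2.} {\it There is a constant $C_N$, depending only on $N$, such that every solution (\ref{prod}) of (\ref{ode}) satisfies
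\begin{equation}\label{main}
|\delta_j|\le\frac{C_N}{1+\rho_j},\qquad 1\le j\le N-2 .
\end{equation}
For every $K\ge1$ there is a constant $C_{N,K}$ such that, if $\rho_j>0$,}
\begin{equation}\label{orders}
\Bigl|\delta_j-\sum_{k=1}^K\delta_j^{(k)}\Bigr|\le\frac{C_{N,K}}{\rho_j^{K+1}} .
\end{equation}

The proof occupies the next two subsections. In it, $C$ and $c$ denote positive constants that depend only on $N$ and the order of the expansion.

\subsection{An exact formula for the correction}

Let $\Sigma\subset[e_1,e_N]$ consist of the roots of $P$ and $R$ and the real points where $q<0$. Let $\Omega=\mathbb C\setminus\Sigma$ and $d(z)={\rm dist}(z,\Sigma)$. On $\Omega$ the function $g$ is holomorphic and nonzero, and $|B|\le(N-2)/2d$. Introduce
\[
\tau=\frac{g-f}{g+f}.
\]
This is the local reflection coefficient of WKB theory.\cite{Bremmer} What we need is that it is bounded on all of $\Omega$, with no smallness assumption.

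\medskip\noindent{\bf Lemma 2.} {\it The function $\tau$ is holomorphic on $\Omega$, real on $\Omega\cap\mathbb R$, and satisfies $|\tau|<1$. The remainders $U_0=\tau$ and $U_K=\tau-\tau_1-\dots-\tau_K$ obey}
\begin{equation}\label{rem}
|U_K|\le C\,(d|g|)^{-K-1}\quad\text{on }\Omega .
\end{equation}

\noindent{\it Proof.} The function $\tau$ is meromorphic on $\Omega$, and by Lemma 1 it has modulus less than one off the real axis. So it has no poles. The maximum principle gives $|\tau|<1$ throughout $\Omega$.

Insert $f=g(1-\tau)/(1+\tau)$ into (\ref{fh}) and use $g'/g=B-P'/2P$. The result is
\begin{equation}\label{ric}
4g\tau=B(1-\tau^2)-2\tau' .
\end{equation}
Cauchy's estimate gives $|\tau'|\le1/d$. Hence $|\tau|\le N/(4d|g|)$, which is the case $K=0$.

Since $|g'/g|\le(N-1)/d$, both $d$ and $|g|$ vary by bounded factors on the disk of radius $d(z)/2$ about $z$. By Cauchy's estimate, differentiating a function bounded by a power of $d|g|$ costs only a factor $C/d$. Thus $|\tau_k|\le C(d|g|)^{-k}$. From (\ref{ric}) and the recursion,
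\[
4gU_{K+1}=-2U_K'-B\Bigl(\tau U_K+\sum_{i=1}^K\tau_iU_{K-i}\Bigr),
\]
and (\ref{rem}) follows by induction. $\square$

\medskip
Because $\tau\ne-1$, the function $f$ has no pole in $\Omega$, so $\alpha$ is supported in $\Sigma$. Equation (\ref{ric}) can be rewritten as
\[
g-f=\tfrac12B-\tfrac12B\tau-\bigl[\log(1+\tau)\bigr]' .
\]
Let $\Theta(z)=\int\arg(z-t)\,d(\nu-\alpha)(t)$, with arguments in $[0,\pi]$. This function vanishes on $(e_N,\infty)$, and $d\Theta=\im[(g-f)dz]$. Therefore
\begin{multline}\label{Theta}
\Theta(z)=\tfrac14\sum_i\arg(z-r_i)-\arg\bigl(1+\tau(z)\bigr)\\
-\tfrac12\im\int^zB\tau\,dz .
\end{multline}
If $\ell_j>0$ we may take $z=x_j$, where $1+\tau>0$. The sum in (\ref{Theta}) then yields the Maslov shift in (\ref{JQ}), and we obtain the exact formula
\begin{equation}\label{exact}
\delta_j=-\frac1\pi\im\int^{x_j}B\tau\,dz .
\end{equation}

\subsection{Estimate of the integral}

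On the line $z=x_j+iy$ we have $d=(\ell_j^2+y^2)^{1/2}$ and $|z-r_j|=|z-e_{j+1}|$. Put $W(y)=d|g|$. Then
\begin{multline*}
W^2=s^2\,\frac d{|z-e_j|}\,\frac d{|z-e_{j+2}|}\\
\times\prod_{i<j}\frac{|z-r_i|}{|z-e_i|}\prod_{i>j}\frac{|z-r_i|}{|z-e_{i+2}|}.
\end{multline*}
By interlacing, every fraction has the form $[(a^2+y^2)/(b^2+y^2)]^{1/2}$ with $0\le a\le b$. So $W$ is nondecreasing. It runs from $W(0+)=\rho_j$ to $W(\infty)=s>\frac12$. For $\ell_j=0$, the first limit uses $e_j<e_{j+2}$.

\medskip\noindent{\bf Lemma 3.} {\it Let $U$ be holomorphic on $\Omega$ and real on $\Omega\cap\mathbb R$, with $|U|\le(d|g|)^{-k}$ for some $k\ge1$. If $y_0\ge0$ and $W_0=W(y_0)>0$, then}
\[
\Bigl|\im\int^{x_j+iy_0}BU\,dz\Bigr|\le CW_0^{-k}.
\]

\noindent{\it Proof.} We follow the vertical line, making detours where necessary. On the line, $|BU|\le C/(dW^k)$.

Let $d_0=d(x_j+iy_0)$. Call a height $y\ge y_0$ {\it marked} if $y\le4d_0$, or if $a/4\le y\le4a$, where $a$ is the distance from $x_j$ to some root of $P$ or $R$. The integral of $dy/d$ over the marked heights is at most $C$. They therefore contribute at most $CW_0^{-k}$.

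The other heights form at most $2N-1$ intervals $(y_1,y_2)$. For each of them, every root lies at a distance either $\le y_1/4$ or $\ge4y_2$ from $x_j$. On the annulus $y_1\le|z-x_j|\le y_2$, the modulus $|q|$ is thus comparable to a constant times $|z-x_j|^{-m}$, where
\[
m=\varphi(x_j-y_1)-\varphi(x_j+y_1)\le2 .
\]

If $m\le1$, then $W(y)\ge cW_0(y/y_1)^{1/2}$ on the interval, and its contribution is at most $CW_0^{-k}$.

If $m=2$, then $\varphi=2$ on the left real part of the annulus and $\varphi=0$ on the right one. Hence the larger annulus $y_1/4<|z-x_j|<4y_2$ lies in $\Omega$. Replace the vertical segment by the two quarter circles of radii $y_1$, $y_2$ and the real segment $[x_j+y_1,x_j+y_2]$. The real segment adds nothing to the imaginary part. On the circle of radius $y_i$ we have $d\ge\frac34y_i$ and $d|g|\ge cW_0$, so each circle contributes at most $CW_0^{-k}$.

The unbounded interval has $m=2$. For it we keep only the inner quarter circle, which starts at $x_j+y_1>e_N$ and so supplies the beginning of the path. $\square$

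\medskip\noindent{\it Proof of Theorem 2.} If $\rho_j>0$, apply Lemma 3 with $y_0=0$ to a constant multiple of $U_K$ and use (\ref{exact}). This gives (\ref{orders}). The case $K=0$ gives (\ref{main}) for $\rho_j\ge\frac12$.

Now let $\rho_j<\frac12$. Choose $y>0$ with $W(y)=\frac12$, and put $z=x_j+iy$. Equation (\ref{Theta}) and Lemmas 2 and 3 give $|\Theta(z)|\le C$. It remains to compare $\Theta(z)$ with the masses to the right of $x_j$.

For real $t$ and $a=(t-x_j)/y$, the quantity
\[
\arg(z-t)-\pi\mathbf 1_{t>x_j}-y\re\frac1{z-t}
\]
is a bounded function of $a$ and is $O(|a|^{-3})$. Its modulus is therefore at most $C/(1+a^2)=Cy|\im(z-t)^{-1}|$. Integrating against $\nu$ and against $\alpha$, we find
\[
\bigl|\Theta(z)-\pi(\nu-\alpha)\bigl((x_j,\infty)\bigr)\bigr|\le Cy\bigl(|g(z)|+|f(z)|\bigr).
\]
Here $y|g|\le W(y)=\frac12$. Moreover $|f'|\le|\im f|/y$ and $|P'/2P|\le N/2y$. So (\ref{fh}) gives $|f|^2\le|g|^2+(1+N/2)|f|/y$, and hence $y|f|\le C$. The Maslov shift is at most $(N-2)/2$, and we conclude that $|\delta_j|\le C$. $\square$

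\section{Vicinity of the singular point}\label{sec5}

Return to (\ref{xxz}) with $|\kappa|<1$. By (\ref{PR}),
\[
\Delta\equiv s^2(r_2-r_1)=\bigl[(E-\kappa s^2)^2+4s^2(1-\kappa^2)\mu^2\bigr]^{1/2}.
\]
This measures the distance from the point $E=\kappa s^2$, $M_z=0$ singled out in Ref.~\onlinecite{SM}.

Take the longer of the two gaps. Its half-length is at least $(r_2-r_1)/4$. Its midpoint $x$ lies at least $(r_2-r_1)/2$ from the other root of $R$, and $1-x^2\le1-\kappa^2+r_2-r_1$. These facts give $8\rho^2\ge\Delta^2/[s^2(1-\kappa^2)+\Delta]$. Theorem 2 then yields
\begin{equation}\label{rate}
|\delta|\le C\,\frac{s\sqrt{1-\kappa^2}+\sqrt\Delta}{\Delta}
\end{equation}
with an absolute constant $C$. Thus no other point of the spectrum carries a correction of order one, and the bound is uniform up to $\kappa=\pm1$.

To describe the point itself, put
\[
\omega=\mu+i\eta,\qquad\eta=\frac{\kappa s^2-E}{2s\sqrt{1-\kappa^2}},
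\]
\[
\Phi(\omega)=\im\bigl[\log\Gamma(\omega+\tfrac12)-\omega\log\omega+\omega\bigr].
\]
A Gamma function is the known signature of a focus-focus point.\cite{VN,BCD} Here it follows directly from (\ref{Theta}).

\medskip\noindent{\bf Theorem 3.} {\it Fix $|\kappa|<1$. As $\sigma\to\infty$, the difference $\delta-(2/\pi)\Phi(\omega)$ tends to zero uniformly over the spectrum. The largest value of $|\delta|$ tends to
\[
\delta_*=\frac2\pi\max_{\eta\in\mathbb R}|\Phi(i\eta)|>0,
\]
which does not depend on $\kappa$.}

\smallskip\noindent{\it Proof.} We have $\Delta=2s\sqrt{1-\kappa^2}\,|\omega|$. For large $|\omega|$, both $\delta$ and $\Phi$ are uniformly small, by (\ref{rate}) and Stirling's formula. So it suffices to treat sequences of states with $\mu$ fixed and $\eta$ convergent.

Put $z_t=\kappa+it\sqrt{1-\kappa^2}/s$. In the variable $t$, the coefficients of (\ref{ode}) converge locally uniformly to those of
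\[
(t\partial_t)^2\psi=(t^2-2i\eta t+\mu^2)\psi .
\]
After normalization, $\psi$ converges to the regular solution $t^\mu e^t\,{}_1F_1(\omega+\frac12;2\mu+1;-2t)$. This has no zero for $t>0$, since the equation makes $|\psi|^2$ convex and increasing in $\log t$.

Kummer's asymptotic formula shows that the argument of this solution increases on $(0,\Lambda)$ by
\[
\im\log\Gamma(\omega+\tfrac12)-\eta\log2\Lambda+o(1)
\]
as $\Lambda\to\infty$. The branch is fixed by continuity from $\eta=0$. The corresponding increment of $\im\int g\,dz$ converges to the elementary integral
\begin{multline*}
\im\int_0^\Lambda\sqrt{t^2-2i\eta t+\mu^2}\,\frac{dt}t\\
=\im(\omega\log\omega-\omega)-\eta\log2\Lambda+o(1).
\end{multline*}
Letting first $\sigma$ and then $\Lambda$ tend to infinity, we obtain $\Theta(z_\Lambda)-\Theta(\kappa+i0)\to-\Phi(\omega)$.

The atoms of $\nu$ and $\alpha$ at $\kappa$ are equal, so $\Theta(\kappa+i0)=\frac\pi2(I-n)$. On the segment from $z_\Lambda$ to $\kappa+i$ we have $|g|\ge cs$ and $d\ge\im z$. On a fixed path from $\kappa+i$ to $2$ we have $|g|\ge cs$ and $d\ge c$. Hence (\ref{Theta}) and (\ref{rem}) give
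\[
\Theta(z_\Lambda)=\pi/4+O(1/\Lambda)+O(1/s).
\]
It follows that $\delta-(2/\pi)\Phi(\omega)\to0$.

The function $\Phi$ is harmonic for $\re\omega>0$, continuous up to the boundary, and zero at infinity. So $|\Phi|$ is largest at $\mu=0$. In that sector, (\ref{I}) gives
\[
-\frac{\partial I}{\partial E}=\frac1\pi\int_{r_2}^1\frac{dz}{\sqrt{R(1-z^2)}}\ge\frac1{\pi s}\log\frac{1-r_1}{r_2-r_1}.
\]
Thus $\partial I/\partial\eta\to\infty$ uniformly for bounded $\eta\neq0$. By Theorem 1, each interval $[n,n+1)$ contains the action of a level. The values of $\eta$ taken by the levels therefore become dense, and the maximum is reached in the limit. It is positive because $\Phi(i\eta)\sim1/(24\eta)$ for large $\eta$. $\square$

\medskip
The Taylor series of $\log\Gamma$ gives $\delta_*\approx0.096$, attained near $\eta=\pm0.18$. This agrees with the twin peaks seen in the data of Ref.~\onlinecite{SM}.

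For $\mu=0$ and bounded $\eta$, the barrier action of the open gap tends to $|\eta|$ as $\sigma\to\infty$. Letting $|\eta|\to\infty$ afterwards, we get $\rho|\delta|\to1/(12\pi)$. The power of $\rho$ in (\ref{main}) therefore cannot be improved.

\section{Conclusion}

The non-uniform convergence observed in Ref.~\onlinecite{SM} can now be stated precisely. (i) In the easy-plane model the correction never exceeds $\frac12$, and the action operator is the function (\ref{floor}) of the two invariants for every spin. (ii) For all the integrable couplings of Sec.~\ref{sec4}, and for any number of degrees of freedom, each correction is at most a constant divided by $1+\rho_j$. (iii) The successive orders in $1/\sigma$, which were inferred there from numerical data, are the integrals $\delta_j^{(k)}$, with the uniform remainder (\ref{orders}). (iv) For fixed $|\kappa|<1$ the largest correction tends to $\delta_*$, whereas at $\kappa=1$ it equals $\frac12$.

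The sharp constant has been obtained only for the easy-plane model. Its proof uses $V\ge0$, which can fail near a hyperbolic separatrix. The best value of $C_N$ in (\ref{main}) remains open.

\end{document}
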